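\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\def\R{{\mathbb{R}}}
\def\cH{{\mathscr{H}}}
\def\cB{{\mathscr{B}}}
\def\ve{\varepsilon}
\def\one{\mathbf{1}}
\def\lec{\lesssim}
\def\gec{\gtrsim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Accessible boundary in the critical dimension]{Accessible parts of the boundary in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
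Azzam proved that if $\Omega\subseteq\R^n$ has lower $(n-1)$-content regular complement, then the part of $\partial\Omega$ reached by John curves from any given point has large $t$-content for all $t<n-1$. This can fail for $t=n-1$. We show that it holds for $t=n-1$ if, in every ball where $\Omega^c$ is close to a hyperplane, the projection of $\Omega^c$ covers a fixed proportion $q>\frac12$ of that hyperplane. The number $\frac12$ is sharp. For uniformly rectifiable boundaries this gives a sharp criterion for solvability of the $L^p$ Dirichlet problem with no connectivity hypothesis.

We deduce that the critical estimate need only be tested on one side of each flat ball. In particular, for Ahlfors regular boundaries, the local John and very weak local John conditions each imply the weak local John condition. This answers questions of Tapiola and Tolsa and of Capdevila Jov\'e.
\end{abstract}

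\maketitle
\tableofcontents

\section{Introduction}

This paper is about how much of the boundary of an open set can be reached from the inside without going through narrow passages. Throughout, $n\geq2$, the set $\Omega\subseteq\R^n$ is open with more than one boundary point, and $\delta(z)=\dist(z,\Omega^c)$.

For $0<c\leq1$, a curve $\gamma$ from $x\in\Omega$ to $y\in\overline\Omega$ is {\it $c$-John} if
\[
c\cdot\ell(z,y)\leq\delta(z)\quad\mbox{for all }z\in\gamma,
\]
where $\ell(z,y)$ is the length of $\gamma$ between $z$ and $y$. The {\it visual boundary} $v_x(c)$ consists of those $y\in\partial\Omega$ that are reached from $x$ by a $c$-John curve. We measure it with the Hausdorff content
\[
\cH^s_\infty(Y)=\inf\Big\{\sum(\diam Y_i)^s:Y\subseteq\bigcup Y_i\Big\}.
\]
The complement of $\Omega$ is {\it lower $s$-content regular} if for some $c_0>0$,
\begin{equation}\label{e:lcr}
\cH^s_\infty(B(\xi,r)\setminus\Omega)\geq c_0r^s\quad\mbox{for all }\xi\in\partial\Omega,\ 0<r<\diam\partial\Omega.
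\end{equation}

Azzam \cite{Azz19} proved that \eqref{e:lcr} with $s\leq n-1$ implies $\cH^t_\infty(v_x(c))\gec\delta(x)^t$ for every $t<s$, with $c$ depending on $t$. He thereby extended a theorem of Koskela, Nandi and Nicolau \cite{KNN18} on simply connected planar domains. Such estimates imply weighted Hardy inequalities \cite{KL09}, and there are versions in metric spaces \cite{GK22,EGKS23}. We study the critical case $s=t=n-1$, which these results exclude.

Call $x\in\Omega$ {\it $(c,\theta)$-good} if
\begin{equation}\label{e:good}
\cH^{n-1}_\infty(v_x(c))\geq\theta\,\delta(x)^{n-1}.
\end{equation}
We say $\Omega$ has {\it big visual boundary} if there are $c,\theta>0$ so that every $x\in\Omega$ with $\delta(x)<\diam\partial\Omega$ is $(c,\theta)$-good. When $\partial\Omega$ is Ahlfors $(n-1)$-regular, content and surface measure are comparable on $\partial\Omega$, and this is the {\it weak local John condition} of Hofmann and Martell \cite{HM18}. Its importance comes from the following theorem of Azzam, Hofmann, Martell, Mourgoglou and Tolsa.

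\begin{theorem}[\cite{AHMMT20}]\label{t:AHMMT}
Let $n\geq3$, and let $\Omega$ have interior corkscrews and Ahlfors $(n-1)$-regular boundary. The following are equivalent:
\begin{enumerate}
\item $\partial\Omega$ is uniformly rectifiable and the weak local John condition holds;
\item $\Omega$ has interior big pieces of chord-arc domains;
\item harmonic measure is locally weak-$A_\infty$;
\item the $L^p$ Dirichlet problem for the Laplacian is solvable for some $p<\infty$.
\end{enumerate}
\end{theorem}

As noted in \cite{Azz19}, an example of Bishop and Jones \cite{BJ90} shows that \eqref{e:good} can fail even for uniformly rectifiable boundaries. It does hold for Ahlfors regular boundaries with exterior corkscrews, by the methods of David and Jerison \cite{DJ90} and Semmes \cite{Sem90}; see also \cite{Azz18}. Our main result says that it can only fail if the complement contains thin flat sheets that let through about half of the light or more.

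\begin{definition}
Let $B=B(z,r)$ be a ball, given together with a hyperplane $P$ through $z$. We say $B$ is {\it $\ve$-flat} if
\[
\dist(y,P)\leq\ve r\ \mbox{ for }y\in B\setminus\Omega,\qquad \delta(y)\leq\ve r\ \mbox{ for }y\in B\cap P.
\]
Writing $\pi_P$ for the orthogonal projection onto $P$, we say $B$ is {\it $q$-opaque} if
\[
\cH^{n-1}(\pi_P(B\setminus\Omega))\geq q\,\cH^{n-1}(B\cap P).
\]
The {\it poles} of $B$ are the points $z\pm\frac r2e$, where $e$ is a unit normal to $P$.
\end{definition}

\begin{main}\label{t:main}
Let $\Omega\subseteq\R^n$ have lower $(n-1)$-content regular complement. Suppose there are $\ve>0$ and $q>\frac12$ so that every $\ve$-flat ball of radius less than $\diam\partial\Omega$ is $q$-opaque. Then $\Omega$ has big visual boundary, with constants depending only on $n,c_0,\ve$ and $q$.

For every $q<\frac12$ and every $n\geq2$ this is false, even if $\Omega$ has interior corkscrews and uniformly rectifiable boundary.
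\end{main}

We assume no upper bound on the size of $\partial\Omega$, no rectifiability and no connectivity. Flatness refers to $\Omega^c$ and not to $\partial\Omega$, so both sides of a flat ball lie in $\Omega$. Nothing is asked of the other balls.

Here is where $\frac12$ comes from. To hide a piece of boundary from John curves, one surrounds it by a screen with very small holes. The area of a closed screen is at least twice that of its shadow. If a unit of screen must be built from material with shadow $q$, then hiding this material in turn takes $2q$ units of new screen. The exposed area can shrink to zero in this way only if $2q<1$.

Combining Theorems \ref{t:main} and \ref{t:AHMMT} gives a criterion for solvability in which the connectivity condition is replaced by a bound on projections.

\begin{corollary}\label{c:dirichlet}
Let $n\geq3$, and let $\Omega$ have interior corkscrews and uniformly rectifiable boundary. Suppose that for some $\ve>0$ and $q>\frac12$, every $\ve$-flat ball of radius less than $\diam\partial\Omega$ is $q$-opaque. Then (2), (3) and (4) in Theorem \ref{t:AHMMT} hold. For every $q<\frac12$, all three can fail.
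\end{corollary}

The domains in \cite{KNN18} are Gromov hyperbolic in the quasihyperbolic metric. In such domains flat balls are automatically opaque, in any dimension.

\begin{corollary}\label{c:gromov}
A Gromov hyperbolic domain in $\R^n$ has big visual boundary if and only if its complement is lower $(n-1)$-content regular.
\end{corollary}

Opacity is not necessary in general, since the material of a transparent sheet need not be hidden. Allowing for this gives a necessary and sufficient condition.

\begin{main}\label{t:char}
An open set $\Omega\subseteq\R^n$ has big visual boundary if and only if its complement is lower $(n-1)$-content regular and there are $\ve,c,\theta>0$ and $q>\frac12$ so that every $\ve$-flat ball of radius less than $\diam\partial\Omega$ either is $q$-opaque or has at least one $(c,\theta)$-good pole.
\end{main}

In particular, one good point in each ball makes all points good.

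\begin{corollary}\label{c:john}
Let $\Omega\subseteq\R^n$ be open. Suppose there are $c,\theta,\lambda>0$ so that every ball $B(\xi,r)$ with $\xi\in\partial\Omega$ and $0<r<\diam\partial\Omega$ contains a $(c,\theta)$-good point $z$ with $\delta(z)\geq\lambda r$. Then $\Omega$ has big visual boundary.
\end{corollary}

For Ahlfors regular boundaries, this hypothesis is the {\it very weak local John condition} of \cite{Cap26}. It follows from the {\it local John condition} of Hofmann, Mitrea and Taylor \cite{HMT10}, which asks that $v_z(c)$ contain all of $B(\xi,r)\cap\partial\Omega$. Tapiola and Tolsa \cite[Problem 8.8]{TT24} asked whether the local John condition implies the weak local John condition. Capdevila Jov\'e \cite{Cap26} recently proved that the very weak condition already does so if $\partial\Omega$ is uniformly rectifiable, and left both questions open for Ahlfors regular boundaries \cite[Problem 1.4]{Cap26}. Corollary \ref{c:john} answers both, and does not need Ahlfors regularity either.

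We do not decide the case $q=\frac12$. Our constants come from a compactness argument and are not explicit. Also, the chord-arc subdomains of \cite{Azz19} cannot be expected in Theorem \ref{t:main}, which applies to the complement of the purely unrectifiable four corner Cantor set.

The proof of Theorem \ref{t:main} is an induction on scales. The construction in \cite{Azz19} loses a constant factor in each generation and pays for it by lowering the dimension. We can afford no loss. We cover the visual boundary by balls and spread their content into a measure $\mu$. We then prove three lower bounds for $\mu$ simultaneously:
\begin{itemize}
\item near an accessible point, $\mu$ dominates a small multiple of the content of $\Omega^c$;
\item on a flat wall that is accessible from one side, $\mu$ dominates the area, with constant exactly $1$;
\item on a part of $\Omega^c$ that is accessible from all around, $\mu$ dominates almost twice the area of the shadow.
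\end{itemize}
If one of them failed at a smallest scale, a blow-up would produce a set of finite perimeter whose perimeter measure lies below the limit of $\mu$. Two lemmas about such sets, proved in Section \ref{s:per}, then give a contradiction in Section \ref{s:main}. Section \ref{s:ex} contains the example for $q<\frac12$, which is in the spirit of \cite{BJ90}.

Theorem \ref{t:char} is deduced in Section \ref{s:char} by removing a ball around each good point. The idea of removing a region from which the boundary is known to be visible is due to Capdevila Jov\'e \cite{Cap26}. He uses uniform rectifiability to bound the area of the new boundary, and Theorem \ref{t:main} needs no such bound.

\section{Notation}

We set $d=n-1$. We write $s\lec t$ if $s\leq Ct$ for a constant $C$, whose dependence is indicated when it matters. Balls $B(x,r)$ are open, $r_B$ is the radius of $B$, and $\lambda B$ is the concentric ball of radius $\lambda r_B$. For $Y\subseteq\R^n$, we let $|Y|$ be its Lebesgue measure and
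\[
Y(r)=\{y:\dist(y,Y)<r\}.
\]
The measure $\cH^d$ is normalized to agree with Lebesgue measure on hyperplanes.

We write $x=(x',x_n)$ and $\pi(x)=x'$, and we put
\[
I=(-\tfrac12,\tfrac12)^d,\qquad Q_0=I\times(-\tfrac12,\tfrac12).
\]
All other cubes are closed and may have any orientation.

A closed set $E$ is {\it Ahlfors $d$-regular} if $\cH^d(E\cap B(\xi,r))$ is comparable to $r^d$ for $\xi\in E$ and $0<r<\diam E$. It is {\it uniformly rectifiable} if, in addition, a fixed proportion of each $E\cap B(\xi,r)$ lies in the image of a $d$-dimensional ball of radius $r$ under a map with a fixed Lipschitz constant. The set $\Omega$ has {\it interior corkscrews} if $\Omega\cap B(\xi,r)$ contains a ball of radius $\gec r$ whenever $\xi\in\partial\Omega$ and $0<r<\diam\partial\Omega$.

The set $v_x(c)$ is a compact subset of $\overline{B}(x,\delta(x)/c)$. If there is a $c_1$-John curve from $x$ to $y\in\Omega$, then
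\begin{equation}\label{e:concat}
v_y(c)\subseteq v_x(cc_1/3).
\end{equation}
Indeed, $\delta(y)\leq2\delta(z)/c_1$ for each $z$ on that curve, and a $c$-John curve from $y$ has length at most $\delta(y)/c$.

\section{Two lemmas about sets of finite perimeter}\label{s:per}

Let $U$ have finite perimeter in an open set $O$, and let $\sigma=|D\one_U|$ be its perimeter measure in $O$. We use the following standard facts; see \cite[Chapter 3]{AFP00}.

By De Giorgi's theorem, for $\sigma$-almost every $p$ the sets $(U-p)/r$ converge in $L^1_{loc}$ to a half-space as $r\to0$, and the measures $r^{-d}\sigma(p+r\,\cdot)$ converge weakly to $\cH^d$ on its boundary. In particular, $\sigma$ vanishes on the set $U^1$ of points where $U$ has density one.

In an open box $T\subseteq O$ of bounded eccentricity we have the relative isoperimetric inequality $\sigma(T)\gec\min\{|T\cap U|,|T\setminus U|\}^{d/n}$. A compactly supported $f\in BV(\R^n)$ satisfies $\|f\|_{L^{n/d}}\leq|Df|(\R^n)$, and $|D_nf|(\R^n)$ is the integral of the essential variations of $f$ on vertical lines.

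Finally, let $O=Q_0$ and $U_t=\{y\in I:(y,t)\in U\}$. For $s<t$ outside a null set of heights, and for open $G\subseteq I$,
\begin{equation}\label{e:slice}
D_n\one_U(G\times(s,t))=\cH^d(U_t\cap G)-\cH^d(U_s\cap G).
\end{equation}
We always choose heights outside this null set.

The first lemma says that the perimeter of a set is at least twice its shadow.

\begin{lemma}\label{l:shadow}
Let $\nu$ be a finite measure on $\R^n$ with $\pi_\#\nu\leq\cH^d$, and let $\psi\geq0$ be Lipschitz with compact support in $O$. Then
\[
2\int_{O\setminus U^1}\psi\,d\nu\leq\int\psi\,d\sigma+\int_{O\setminus U}|\partial_n\psi|.
\]
\end{lemma}

\begin{proof}
Let $f=\psi\one_{O\setminus U}$, and let $\Psi(y)$ be the essential supremum of $f(y,\cdot)$. The essential variation of $f(y,\cdot)$ is at least $2\Psi(y)$, so
\[
2\int\Psi\,d\cH^d\leq|D_nf|(\R^n)\leq\int\psi\,d\sigma+\int_{O\setminus U}|\partial_n\psi|.
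\]
Let $p\in O\setminus U^1$ be such that $p'$ is a Lebesgue point of $\Psi$. Along a sequence $r\to0$ we have $|B(p,r)\setminus U|\gec r^n$, with a constant depending on $p$. By Fubini's theorem, $\Psi\geq\psi(p)-r\operatorname{Lip}\psi$ on a fixed proportion of the $d$-dimensional ball of radius $r$ about $p'$. Hence $\Psi(p')\geq\psi(p)$. Since $\pi_\#\nu\leq\cH^d$, this holds for $\nu$-almost every $p\in O\setminus U^1$, and so $\int_{O\setminus U^1}\psi\,d\nu\leq\int\Psi\,d\cH^d$.
\end{proof}

The second says that horizontal sections of a cube are the only local minimizers of perimeter near the middle one. Its proof is the usual density argument for minimal surfaces.

\begin{lemma}\label{l:rigid}
There is $\eta_0=\eta_0(n)>0$ with the following property. Suppose $O=Q_0$, $\sigma(Q_0)\leq1$, and
\[
|Q_0\cap\{x_n<-\tfrac14\}\cap U|\leq\eta_0,\qquad|(Q_0\cap\{x_n>\tfrac14\})\setminus U|\leq\eta_0.
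\]
Then $U\cap Q_0=\{x_n>t_0\}\cap Q_0$ up to a null set, for some $t_0$.
\end{lemma}

\begin{proof}
Let $u(t)=\cH^d(U_t)$ and $v(t)=\int_{-1/2}^tu$. For $-\frac38\leq t\leq-\frac14$ and $\eta_0$ small, the relative isoperimetric inequality gives $\sigma(\{x_n<t\})\gec v(t)^{d/n}$.

Suppose that $v(-\frac38)>0$ and that $\sigma(\{x_n<t\})\leq u(t)=v'(t)$ for almost all such $t$. Then $(v^{1/n})'\gec1$, so $v(-\frac14)\gec1$, which is impossible for $\eta_0$ small. Hence there is a set of positive measure of heights $s<-\frac14$ for which
\[
u(s)=0\quad\mbox{or}\quad\sigma(\{x_n<s\})>u(s).
\]
Symmetrically, there is a set of positive measure of heights $t>\frac14$ for which
\[
u(t)=1\quad\mbox{or}\quad\sigma(\{x_n>t\})>1-u(t).
\]
By \eqref{e:slice},
\[
1\geq\sigma(Q_0)\geq\sigma(\{x_n<s\})+u(t)-u(s)+\sigma(\{x_n>t\}).
\]
So neither strict inequality holds. Thus $u(s)=0$, $u(t)=1$, and $D_n\one_U(I\times(s,t))=1=\sigma(Q_0)$. It follows that $D\one_U=e_n\sigma$ in $Q_0$, so $\one_U$ is a nondecreasing function of $x_n$ alone.
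\end{proof}

\section{The proof of Theorem \ref{t:main}}\label{s:main}

If $\xi\in\Omega^c$, then $B(\xi,r/2)$ either lies in $\Omega^c$ or meets $\partial\Omega$. So \eqref{e:lcr} extends to all $\xi\in\Omega^c$ with a smaller $c_0$, and the positive part of Theorem \ref{t:main} follows from the next statement.

\begin{proposition}\label{p:main}
Let $E=\Omega^c$, $0<R\leq\infty$, $c_0,\ve>0$ and $\frac12<q\leq1$. Suppose that
\begin{equation}\label{e:lcrE}
\cH^d_\infty(E\cap B(\xi,r))\geq c_0r^d\quad\mbox{for }\xi\in E,\ 0<r<R,
\end{equation}
and that every $\ve$-flat ball of radius less than $R$ is $q$-opaque. Then every $x\in\Omega$ with $\delta(x)<R$ is $(c,\theta)$-good, where $c,\theta$ depend only on $n,c_0,\ve,q$.
\end{proposition}

Fix $w$ with $1/q<w<2$. Decreasing $\ve$ only weakens the hypothesis, so we may assume that $\ve<\frac1{10}$ and
\begin{equation}\label{e:g}
g:=wq(1-4\ve)^d-1>0.
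\end{equation}
Let $M=20n$ and $\ell_k=2^{-k}$. We will choose constants
\[
\kappa,\quad a,\quad C_1,\quad C_2,\quad\tau,\quad\eta,\quad K
\]
in this order, depending only on $n,c_0,\ve,q$. Among them $\kappa,a,\tau,\eta$ are less than $\frac1{16}$, and the others are large.

Rescale so that $\delta(x)=1$, whence $R>1$. The segment from $x$ to a nearest point of $E$ is $1$-John. By \eqref{e:concat} we may move $x$ along it and assume $\delta(x)=\frac18$.

Let $A_0=\{x\}$. Let $A_{k+1}$ be the set of endpoints of curves that start in $A_k$, have length at most $K\ell_k$, and stay in $\{\delta\geq\ell_k/K\}$. These sets are compact and increasing. The set
\[
V=E\cap\overline{\textstyle\bigcup_kA_k}
\]
is also compact. Each point of $\bigcup A_k$ is the endpoint of a $1$-Lipschitz curve $\gamma:[0,2K]\to\Omega$ starting at $x$ with $\delta(\gamma(t))\geq(2K-t)/(2K^2)$: run the $k$th curve of its chain during $[2K-2K\ell_k,2K-K\ell_k]$. By the Arzel\`a--Ascoli theorem,
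\[
V\subseteq v_x(1/(2K^2)).
\]
It therefore suffices to show that $\sum_{B\in\cB}r_B^d\gec1$ for every finite cover $\cB$ of $V$ by open balls. Fix such a cover and define
\[
d\mu=K\sum_{B\in\cB}r_B^{-1}\one_{3MK^2B}\,dy,\qquad\mbox{so that}\qquad\mu(\R^n)\leq C(n,K)\sum_{B\in\cB}r_B^d.
\]

A point $z$ is {\it $k$-clear} if $B(z,M\ell_k)$ meets no ball of $\cB$ with radius greater than $\ell_k$. It is {\it very $k$-clear} if $B(z,M\ell_k)$ meets none with radius greater than $\ell_k/K^2$.

\begin{lemma}\label{l:clear}
The following hold.
\begin{enumerate}
\item[(a)] If $z$ is very $k$-clear, $|y-z|\leq M\ell_k/2$, and $\ell_k/K^2\leq\ell_i<\ell_k$, then $y$ is $i$-clear.
\item[(b)] If $z$ is $k$-clear but not very $k$-clear, then $\mu$ has density at least $K/\ell_k$ on $B(z,M\ell_k)$.
\item[(c)] For $k$ large, there is no $k$-clear $z$ for which $B(z,M\ell_k)$ meets both $E$ and $A_k$.
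\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $B(y,M\ell_i)\subseteq B(z,M\ell_k)$. In (b), the ball $B(z,M\ell_k)$ meets some $B\in\cB$ with $\ell_k/K^2<r_B\leq\ell_k$, and so it lies in $3MK^2B$. For (c), the part of $\overline{\bigcup A_k}$ not covered by $\cB$ is compact and disjoint from $E$. So for $k$ large, a point of $A_k$ within $2M\ell_k$ of $E$ lies in some $B\in\cB$, and $r_B>\ell_k$.
\end{proof}

We now define the objects to which our three lower bounds apply.

A cube $Q$ of side $\ell_k$ is a {\it $k$-seed} if $B(y,\kappa\ell_k)\subseteq Q\setminus E$ for some $y\in A_k$.

Let $Q^+=[-\frac12+\eta,\frac12-\eta]^d\times[\eta,\frac12-\eta]$. A cube $Q$ of side $\ell_k$ is a {\it $k$-wall} if there is a similarity $T$ of $\overline{Q_0}$ onto $Q$ such that
\[
T(Q^+)\cap E=\emptyset,\qquad T(e_n/4)\in A_k,\qquad\delta<\eta\ell_k\ \mbox{ on }T(\overline I\times\{0\}).
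\]

A point $z$ is {\it $k$-full} if $|B(z,\ell_k)\setminus A_k|\leq\tau|B(z,\ell_k)|$.

A {\it shadow measure} is a finite measure on $E$ whose image under the orthogonal projection onto some hyperplane is at most $\cH^d$. Every compact $X\subseteq E$ carries a shadow measure of mass $\cH^d(\pi_P(X))$, obtained by lifting $\cH^d|_{\pi_P(X)}$ to the highest point of $X$ on each line normal to $P$.

\begin{lemma}\label{l:main}
The constants can be chosen so that the following hold for all $k\geq0$.
\begin{enumerate}
\item[$(S_k)$] If $Q$ is a $k$-seed with $k$-clear center, then $\mu(Q)\geq a\cH^d_\infty(E\cap Q)$.
\item[$(W_k)$] If $Q$ is a $k$-wall with $k$-clear center, then $\mu(Q)\geq\ell_k^d$.
\item[$(F_k)$] Let $z\in E$ be $k$-clear and $k$-full, and let $B=B(z,\ell_k)$. If $\nu$ is a shadow measure, and $0\leq\varphi\leq1$ is $C_1/\ell_k$-Lipschitz and vanishes off $B$, then
\[
w\int\varphi\,d\nu+\Big(1-\frac w2\Big)\|\varphi\|_{L^{n/d}(B\setminus A_{k+1})}\leq\int\varphi\,d\mu+C_2\tau\mu(2B).
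\]
\end{enumerate}
\end{lemma}

This implies Proposition \ref{p:main}. If $x$ is not $0$-clear, then some ball of $\cB$ has radius greater than $1$. Otherwise we apply $(S_0)$ to a unit cube centered at $x$, and \eqref{e:lcrE} gives $\mu(\R^n)\geq ac_04^{-d}$.

Before proving Lemma \ref{l:main}, we show that the inequalities $(F_k)$ add up to one with no error term. The reason is that the error has size $\tau$, while we gain $\tau^{d/n}$ whenever fullness is lost.

\begin{lemma}\label{l:sum}
Let $C_1=C_1(n)$ be large, let $\tau$ be small depending on $n,w,C_2$, and let $K\geq1/\tau$. Suppose $(F_i)$ holds for all $i\geq k$. Let $X\subseteq E$ be a compact set whose points are $i$-clear and $i$-full for $k\leq i\leq k+5$. Then for every hyperplane $P$,
\[
\mu(X(\ell_k))\geq w\,\cH^d(\pi_P(X)).
\]
\end{lemma}

\begin{proof}
Implicit constants in this proof depend only on $n,w,C_2$. Let $\nu$ be a shadow measure on $X$ of mass $\cH^d(\pi_P(X))$.

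For $p\in X$, let $k(p)$ be the least $i\geq k$ for which $p$ is not both $i$-clear and $i$-full, and put $\rho(p)=\ell_{k(p)}$. Then $\rho\leq\ell_k/64$, and $\rho$ is bounded below by Lemma \ref{l:clear}(c). The function
\[
r(z)=\sup_{p\in X}\big(\rho(p)-|z-p|/100\big)
\]
is $\frac1{100}$-Lipschitz, and $\rho\leq r\leq\ell_k/64$ on $X$.

Take a maximal family of disjoint balls $B(z_i,r_i/3)$ with $z_i\in X$ and $r_i=r(z_i)$. It is finite, the balls $B(z_i,r_i)$ cover $X$, and the balls $B(z_i,16r_i)$ have bounded overlap and have comparable radii when they meet. Let $0\leq\chi_i\leq1$ be $1/r_i$-Lipschitz, equal to $1$ on $B(z_i,3r_i)$ and to $0$ off $B(z_i,4r_i)$. Set
\[
\varphi_i=\chi_i\big/\max\big\{1,\textstyle\sum_l\chi_l\big\}.
\]
Then $\sum\varphi_i\leq1$ with equality on $X$, and $\varphi_i\gec1$ on $B(z_i,3r_i)$.

Choose $k_i$ with $4r_i\leq\ell_{k_i}<8r_i$, and let $B_i=B(z_i,\ell_{k_i})$. Then $k\leq k_i<k(z_i)$ and $2B_i\subseteq X(\ell_k)$. Also, $\varphi_i$ is $C_1/\ell_{k_i}$-Lipschitz for a suitable $C_1(n)$, which we now fix. So $(F_{k_i})$ applies to $\varphi_i$.

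Call $p\in X$ a {\it peak} if $r(p)=\rho(p)$. If $p$ is not a peak, there is $\tilde p\in X$ with $\rho(\tilde p)\geq2\rho(p)$ and $|p-\tilde p|\leq100\rho(\tilde p)$. Iterating, each point of $X$ is within $200\rho(p)$ of some peak $p$. Let $\mathcal I$ be the set of those $i$ for which $B(z_i,r_i)$ contains a peak $p$. For such a peak $|\rho(p)-r_i|\leq r_i/100$. Hence the balls $B(z_i,210r_i)$ with $i\in\mathcal I$ cover $X$, and
\begin{equation}\label{e:peaks}
\nu(X)\lec\sum_{i\in\mathcal I}r_i^d.
\end{equation}

Let $i\in\mathcal I$, with peak $p$. Then $B(p,\rho(p))\subseteq B(z_i,3r_i)$ and $k(p)\geq k_i+1$. If $p$ is not $k(p)$-full, then $|B(p,\rho(p))\setminus A_{k_i+1}|\gec\tau r_i^n$, and so
\[
\|\varphi_i\|_{L^{n/d}(B_i\setminus A_{k_i+1})}\gec\tau^{d/n}r_i^d.
\]
If $p$ is not $k(p)$-clear, then by Lemma \ref{l:clear}(a) it is $(k(p)-1)$-clear but not very $(k(p)-1)$-clear. Part (b) then gives $\tau\mu(2B_i)\gec\tau Kr_i^d\geq r_i^d$. Thus, for all $i$ and some $c_1\gec1$,
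\[
w\int\varphi_i\,d\nu+c_1\tau^{d/n}r_i^d\one_{\mathcal I}(i)\leq\int\varphi_i\,d\mu+(C_2+1)\tau\mu(2B_i).
\]
Summing and using \eqref{e:peaks}, we get $c_2\gec1$ and $C\lec1$ with
\[
(w+c_2\tau^{d/n})\,\nu(X)\leq(1+C\tau)\,\mu(X(\ell_k)).
\]
Since $d/n<1$, we can choose $\tau$ so that $c_2\tau^{d/n}\geq wC\tau$.
\end{proof}

We now begin the proof of Lemma \ref{l:main}. Suppose that, with the other constants fixed as specified below, no $K$ works. Then there are counterexamples with $K=K_j\to\infty$. By Lemma \ref{l:clear}(c), in each of them all three statements hold for large $k$, so there is a largest $k$ for which one fails. Passing to a subsequence, it is the same statement for all $j$.

Apply a similarity that maps the offending cube to $\overline{Q_0}$ (with $T$ the identity, for a wall), or the offending ball to $B(0,1)$ (with the projection being $\pi$). Multiply the image measures by $\ell_k^{-d}$ and shift the indices by $k$. We obtain $E_j,\delta_j,\mu_j$ and $A^j_0\subseteq A^j_1\subseteq\cdots$. One of $(S_0),(W_0),(F_0)$ fails at the origin, while $(S_i),(W_i),(F_i)$ hold for all $i\geq1$. The hypotheses of Proposition \ref{p:main} hold for radii at most $1$.

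Let $O=Q_0$ in the first two cases and $O=B(0,2)$ in the third. In each case the failure implies that $\mu_j(O)$ is bounded independently of $j$. By Lemma \ref{l:clear}(b), the origin is very $0$-clear for $j$ large. Hence
\begin{equation}\label{e:range}
\mbox{all points of $O$ are $i$-clear whenever }K_j^{-2}\leq\ell_i<1.
\end{equation}

From now on, $E,\delta,\mu$ denote limits. Passing to a subsequence, $\delta_j\to\delta=\dist(\cdot,E)$ and $\dist(\cdot,A^j_0)\to\dist(\cdot,A)$ locally uniformly, for some nonempty closed sets $E$ and $A$, and $\mu_j\to\mu$ weakly in $O$. Let $U$ be the union of the components of $\R^n\setminus E$ that meet $A$. Then $U$ is open and $\partial U\subseteq E$.

The points of a compact subset of $U$ can be joined to a finite subset of $A\cap U$ by curves of bounded length lying in a compact subset of $U$. Since $K_j\to\infty$,
\begin{equation}\label{e:access}
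\mbox{every compact subset of $U$ lies in $A^j_1$ for $j$ large.}
\end{equation}

The next three lemmas describe what the statements for $i\geq1$ say in the limit.

\begin{lemma}\label{l:vol}
There is $b=c(n)ac_0>0$ so that the following holds. Let $0<r\leq1/M$, and let $Y$ be a Borel set with $Y(Mr)\subseteq O$.
\begin{enumerate}
\item[(a)] If $Y\subseteq U\cap\{\delta\leq r\}$, then $\mu(Y(Mr))\geq b|Y|/r$.
\item[(b)] If $Y$ is convex and meets $E$, then $\mu(Y(Mr))\geq b\min\{r^d,|Y\cap U|/r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in A_1^j\cap O$ with $\delta_j(y)\leq\frac1{16}$. Choose $i$ with $8\delta_j(y)\leq\ell_i<16\delta_j(y)$. A cube of side $\ell_i$ centered at $y$ is an $i$-seed, and it contains a ball of radius $\ell_i/4$ centered on $E_j$. Since $\delta_j(y)\geq1/K_j$, we may use \eqref{e:range}. So $(S_i)$ and \eqref{e:lcrE} give
\begin{equation}\label{e:point}
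\mu_j(B(y,8n\delta_j(y)))\geq ac_0\delta_j(y)^d.
\end{equation}
Applying the $5r$-covering lemma to these balls, we get $b=c(n)ac_0\leq ac_0$ with
\begin{equation}\label{e:volj}
\mu_j(Y(16nr))\geq b|Y|/r\quad\mbox{for }Y\subseteq A^j_1\cap O\cap\{\delta_j\leq2r\}.
\end{equation}
By \eqref{e:access}, this proves (a) for compact $Y$, and hence in general.

For (b), if $\delta\leq r$ on $Y\cap U$, we use (a). Otherwise, we move along a segment in $Y$ from a point of $U$ where $\delta>r$ toward a point of $E$. We reach some $y\in Y\cap U$ with $\delta(y)=r$, and we let $j\to\infty$ in \eqref{e:point}.
\end{proof}

\begin{lemma}\label{l:per}
The set $U$ has finite perimeter in $O$, and its perimeter measure satisfies $\sigma\leq\mu$.
\end{lemma}

\begin{proof}
The functions $f_r=\min\{\delta/r,1\}\one_U$ are Lipschitz and tend to $\one_U$ as $r\to0$. If $O'\Subset O$ and $r$ is small, Lemma \ref{l:vol}(a) gives $\int_{O'}|\nabla f_r|\leq\mu(O)/b$. So the perimeter is finite.

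Let $f$ be the density with respect to $\sigma$ of the absolutely continuous part of $\mu$. By De Giorgi's theorem and the differentiation theorem for measures, at $\sigma$-almost every $p$ the set $U$ blows up to a half-space $H$, and $r^{-d}\mu(p+r\,\cdot)$ converges weakly to $f(p)\cH^d|_{\partial H}$. Fix such a $p$ and rotate so that $H=\{x_n>0\}$. Let $T_i(y)=p+\ell_iy$.

We claim that $T_i(Q^+)$ misses $E$ for $i$ large. If $\xi_i\in T_i(Q^+)\cap E$ and $i$ is large, then $U$ fills at least half of $Y=B(\xi_i,\eta\ell_i/4)$. Lemma \ref{l:vol}(b) with $r=\eta\ell_i/(4M)$ gives $\mu(B(\xi_i,\eta\ell_i/2))\gec\ell_i^d$, with a constant independent of $i$. This can happen only finitely often, because the blow-up of $\mu$ is carried by $\partial H$.

For $i$ large, the connected set $T_i(Q^+)$ thus misses $E$ and meets $U$, so it lies in $U$. Also, each ball of radius $\eta\ell_i/2$ centered on $T_i(\overline I\times\{0\})$ meets both $U$ and $U^c$, and hence meets $E$. By \eqref{e:access}, the cube $T_i(\overline{Q_0})$ is an $i$-wall for $E_j$ when $j$ is large. By \eqref{e:range} and $(W_i)$, we get $\mu(T_i(\overline{Q_0}))\geq\ell_i^d$. Letting $i\to\infty$ gives $f(p)\geq1$.
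\end{proof}

\begin{lemma}\label{l:limit}
Let $\nu_j$ be measures on $E_j\cap\overline O$ with $\pi_\#\nu_j\leq\cH^d$ that converge weakly to $\nu$. If $\psi\geq0$ is Lipschitz with compact support in $O$, then
\[
\int\psi\,d\mu\geq w\int\psi\,d\nu+\Big(1-\frac w2\Big)\int\psi\,d\sigma-\frac w2\int_{O\setminus U}|\partial_n\psi|.
\]
\end{lemma}

\begin{proof}
We first show that $\mu\geq w\nu$ on $U^1\cap O$. By Egorov's theorem, it is enough to prove $\mu(Y)\geq w\nu(Y)$ for compact $Y\subseteq O$ on which $r^{-n}|B(p,r)\setminus U|\to0$ uniformly.

Let $i$ be large. Every $p\in\overline{Y(\ell_{i+5})}$ then satisfies
\[
|B(p,\ell_l)\setminus U|\leq\tfrac\tau2|B(p,\ell_l)|\quad\mbox{for }i\leq l\leq i+5.
\]
By \eqref{e:access}, $|(U\cap O)\setminus A_1^j|\to0$. Together with \eqref{e:range}, this shows that for $j$ large Lemma \ref{l:sum} applies to $X_j=E_j\cap\overline{Y(\ell_{i+5})}$, with $k=i$. Hence
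\[
\mu_j\big(\overline{Y(2\ell_i)}\big)\geq w\,\cH^d(\pi(X_j))\geq w\,\nu_j(Y(\ell_{i+5})).
\]
Letting $j\to\infty$ and then $i\to\infty$ gives $\mu(Y)\geq w\nu(Y)$.

Since $\sigma(U^1)=0$, Lemma \ref{l:per} now gives
\[
\int\psi\,d\mu\geq\int\psi\,d\sigma+w\int\psi\,d\nu-w\int_{O\setminus U^1}\psi\,d\nu.
\]
As $\pi_\#\nu\leq\cH^d$, we conclude by Lemma \ref{l:shadow}.
\end{proof}

We now reach a contradiction in each of the three cases.

\medskip
\noindent{\bf Case 1: $(S_0)$ fails.} Then $\mu_j(Q_0)<a\cH^d_\infty(E_j\cap\overline{Q_0})$, so $\mu(Q_0)\leq an^{d/2}$. Also, $U\cap Q_0$ contains a ball of radius $\kappa$.

Divide $\overline{Q_0}$ into $2^n$ cubes of side $\frac12$. Suppose each contains a closed ball of radius $\kappa/2$ lying in $U$. Then they are all $1$-seeds for $j$ large. Since $\mu_j$ is absolutely continuous and content is subadditive, summing $(S_1)$ over them gives $(S_0)$, a contradiction.

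So one of them contains no such ball. Let $Q$ be the concentric cube of side $\frac14$. Then $\delta\leq\kappa$ on $U\cap Q$. If $\kappa\leq1/(8M)$, Lemma \ref{l:vol}(a) gives
\[
|U\cap Q|\leq\kappa\mu(Q_0)/b\leq C(n)\kappa/c_0.
\]
We fix $\kappa=\kappa(n,c_0)$ so that this is at most $|Q|/2$. By Lemma \ref{l:per} and the relative isoperimetric inequality,
\[
an^{d/2}\geq\sigma(Q_0)\geq c(n)\kappa^d.
\]
We fix $a$ so small that this is false.

\medskip
\noindent{\bf Case 2: $(F_0)$ fails.} Let $B=B(0,1)$, so that $O=2B$ and $0\in E$. We have $|B\cap A_0^j|\geq(1-\tau)|B|$. By \eqref{e:volj}, for $r\leq1/M$,
\[
|B\cap A^j_0\cap\{\delta_j\leq r\}|\leq r\mu_j(O)/b.
\]
A point lying in $A_0^j\cap\{\delta_j>r\}$ for infinitely many $j$ lies in $A\setminus E\subseteq U$. Letting $j\to\infty$ and then $r\to0$, we get
\begin{equation}\label{e:full}
|B\setminus U|\leq\tau|B|.
\end{equation}
Lemma \ref{l:vol}(b), with $Y=B$ and $r=1/M$, now gives $\mu(O)\geq c(n)b$.

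Let $\varphi_j,\nu_j$ violate $(F_0)$. We may restrict $\nu_j$ to $B$ and assume that $\varphi_j\to\varphi$ uniformly and $\nu_j\to\nu$ weakly. Since $|(U\cap B)\setminus A_1^j|\to0$, the failure of $(F_0)$ gives
\[
\int\varphi\,d\mu+C_2\tau\mu(O)\leq w\int\varphi\,d\nu+\Big(1-\frac w2\Big)\|\varphi\|_{L^{n/d}(B\setminus U)}.
\]
By the Sobolev inequality for $\varphi\one_{O\setminus U}$, the last norm is at most $\int\varphi\,d\sigma+\int_{B\setminus U}|\nabla\varphi|$. Comparing with Lemma \ref{l:limit} and using \eqref{e:full},
\[
C_2\tau c(n)b\leq C_2\tau\mu(O)\leq\int_{B\setminus U}|\nabla\varphi|\leq C_1\tau|B|.
\]
We fix $C_2=C_2(n,b)$ so large that this is false. This choice does not involve $\tau$, which is now fixed by Lemma \ref{l:sum}.

\medskip
\noindent{\bf Case 3: $(W_0)$ fails.} Then $\mu_j(Q_0)<1$, so
\begin{equation}\label{e:one}
\sigma(Q_0)\leq\mu(Q_0)\leq1.
\end{equation}
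The interior of $Q^+$ lies in $U$, so $\cH^d(I\setminus U_t)\leq2d\eta$ for $\eta<t<\frac12-\eta$. We will show that little of $U$ lies behind the wall, and then apply Lemma \ref{l:rigid}.

Let $N\geq10$ be a large integer. Below, $C$ and the implicit constants depend only on $n,b,\ve,g$. Choose reciprocals of integers $\rho_1,\dots,\rho_N$ with $\rho_1=1/N$ and $\rho_{i+1}\leq\ve^2\rho_i/4$, and set $\eta=\ve^2\rho_N/2$. The layers $I\times(-2\rho_i,-\ve^2\rho_i/2)$ are disjoint. So for one of these numbers $\rho$,
\begin{equation}\label{e:layer}
\mu\big(I\times(-2\rho,-\ve^2\rho/2)\big)\leq1/N.
\end{equation}

Tile $\overline I$ by $d$-dimensional cubes $J$ of side $\rho$, and discard those that touch $\partial I$. The discarded ones have total measure at most $2d/N$. For the others, put
\[
Y_J=J\times[-\rho,-\ve^2\rho].
\]
Call $J$ {\it two-sided} if $Y_J\subseteq U$, and let $L$ be the union of the two-sided cubes.

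If $J$ is not two-sided, then $Y_J$ misses $U$ or meets $E$. In either case, Lemma \ref{l:vol}(b) with $r=\ve^2\rho/(2M)$ gives
\[
|Y_J\cap U|\lec\rho\,\mu(Y_J(\ve^2\rho/2)).
\]
These neighborhoods have bounded overlap and lie in the layer in \eqref{e:layer}. Summing, we find a set of positive measure of heights $s\in(-\rho,-\rho/2)$ with
\begin{equation}\label{e:s}
\cH^d(U_s\setminus L)\lec1/N.
\end{equation}
Fix one of them.

Now let $J$ be two-sided. Within $J\times[-\rho,\rho]$, the set $U^c$ lies in $\{|x_n|\leq\ve^2\rho\}$, and so does $E_j$ for $j$ large. Also $\delta_j<\eta\leq\ve^2\rho$ on $J\times\{0\}$. Let $J_1$ and $J_2$ be concentric with $J$, with sides $(1-2\ve)\rho$ and $(1-4\ve)\rho$. Every ball of radius $\ve\rho$ centered on $J_2\times\{0\}$ is $\ve$-flat for $E_j$, and hence $q$-opaque. It lies in $Z=J_1\times[-\ve\rho,\ve\rho]$. Averaging over the centers gives
\[
\cH^d(\pi(E_j\cap Z))\geq q\,\cH^d(J_2).
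\]

Let $\nu_j$ be the corresponding shadow measures on $E_j\cap Z$, and pass to a weakly convergent subsequence. Let $0\leq\psi\leq1$ be a Lipschitz function of the form $\psi_1(x')\psi_2(x_n)$ that equals $1$ on $Z$ and is supported in the interior of $J\times[-\rho,\rho]$. Then $\partial_n\psi=0$ off $U$. By Lemma \ref{l:limit} and \eqref{e:g},
\[
\mu\big(\operatorname{int}J\times(-\rho,\rho)\big)\geq wq\,\cH^d(J_2)=(1+g)\cH^d(J).
\]

Over $I\setminus L$ we use $\mu\geq\sigma$ and \eqref{e:slice}, between the height $s$ and a height near $\frac14$. With \eqref{e:one} and \eqref{e:s}, this gives
\[
1\geq(1+g)\cH^d(L)+\cH^d(I\setminus L)-C/N=1+g\,\cH^d(L)-C/N.
\]
Hence $\cH^d(L)\lec1/N$, and so $\cH^d(U_s)\lec1/N$. For almost every $t<s$, \eqref{e:slice} gives
\[
1\geq\sigma(Q_0)\geq\big(1-2d\eta-\cH^d(U_s)\big)+\big(\cH^d(U_t)-\cH^d(U_s)\big),
\]
so $\cH^d(U_t)\lec1/N$ as well.

We now fix $N$, and with it $\eta$, so that Lemma \ref{l:rigid} applies. Then $U\cap Q_0$ agrees almost everywhere with $H=Q_0\cap\{x_n>t_0\}$, where $-\rho\leq t_0\leq\eta$. By \eqref{e:one} and Lemma \ref{l:per}, $\mu=\sigma$ in $Q_0$, so $\mu(H)=0$. Lemma \ref{l:vol}(b), applied to small balls, shows that $E$ misses $H$. Therefore $H\subseteq U$. Since $U$ is open and contains almost none of $Q_0\setminus H$, we also have $\overline I\times\{t_0\}\subseteq\partial U\subseteq E$.

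Divide $\overline I\times[t_0-\frac14,t_0+\frac14]\subseteq\overline{Q_0}$ into $2^d$ cubes of side $\frac12$. Their middle sections lie in $E$, and their copies of $Q^+$ are compact subsets of $U$. So they are $1$-walls for $E_j$ when $j$ is large. By $(W_1)$,
\[
\mu_j(Q_0)\geq2^d\cdot2^{-d}=1,
\]
a contradiction.

\medskip
This proves Lemma \ref{l:main}, and with it Proposition \ref{p:main}.

\section{An example below one half}\label{s:ex}

We prove the second part of Theorem \ref{t:main}. Given $0<q<\frac12$, choose rationals $\alpha,\beta>0$ with
\[
\beta-\alpha>q,\qquad\lambda:=2(\alpha+\beta)<1.
\]
Put $s_0=\infty$ and $s_1=1$. For $k\geq1$, choose $s_{k+1}\leq\alpha s_k/100$ so that $\alpha s_k$ and $\beta s_k$ are integer multiples of $s_{k+1}$, and so that $s_{k+1}/s_k\to0$.

We first work in the plane. The only {\it screen} of generation $0$ is a line. For $k\geq1$, cut each screen of generation $k-1$ into pieces of length $s_k$. About each piece draw the concentric rectangle with side $\beta s_k$ along the piece and side $\alpha s_k$ across it. Its four sides are screens of generation $k$. The concentric subsegment of the piece with length $(\beta-\alpha)s_k$ is a {\it core} of generation $k$. It lies inside the rectangle, at distance $\alpha s_k/2$ from its boundary.

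Let $E_0$ be the closure of the union of all cores, and set
\[
E=E_0\times\R^{n-2},\qquad\Omega=\R^n\setminus E.
\]

Let $\Sigma_k$ be the union of the screens of generation $k$, and let $\Gamma_k$ be the union of $\Sigma_k$ and all cores of generation at most $k$. The following facts are immediate by induction.
\begin{enumerate}
\item[(i)] All cores and rectangles of generation greater than $k$ lie within $s_{k+1}$ of $\Sigma_k$. Each point of $\Sigma_k$ is within $s_{k+1}$ of $E_0$.
\item[(ii)] For $k\geq1$, the components of $\Gamma_k$ are cores and boundaries of rectangles. They are at mutual distance at least $\alpha s_k/4$.
\item[(iii)] In each generation the length of the screens is multiplied by $\lambda$. So the cores descending from a piece of length $s_k$ have total length $(\beta-\alpha)s_k/(1-\lambda)$.
\end{enumerate}

Let $Z$ be the set of points of $E_0$ lying on no core. By (i) and (iii), a bounded part of $Z$ is covered by $\lec\lambda^k/s_{k+1}$ discs of radius $2s_{k+1}$. Hence
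\begin{equation}\label{e:null}
\cH^d(Z\times\R^{n-2})=0.
\end{equation}

\begin{lemma}
The set $\partial\Omega=E$ is uniformly rectifiable, and $\Omega$ has interior corkscrews.
\end{lemma}

\begin{proof}
Let $\xi\in E_0$ and $s_{k+1}\leq r<s_k$. By (ii), the disc $B(\xi,4r)$ meets boundedly many components of $\Gamma_k$. So by (i) and (iii), $\cH^1(E_0\cap B(\xi,r))\lec r$.

On the other hand, $\xi$ lies on a core of generation at most $k$, or within $s_{k+1}$ of a screen of generation $k$. These have length $\gec r$, and on such a screen the cores of generation $k+1$ have density $\beta-\alpha$ and period $s_{k+1}$. So $E_0\cap B(\xi,4r)$ contains a subset of a single line with length $\gec r$.

Thus $E$ is Ahlfors $d$-regular and has big pieces of hyperplanes, so it is uniformly rectifiable. The complement of any Ahlfors $d$-regular set has interior corkscrews.
\end{proof}

\begin{lemma}
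For $\ve$ small, every $\ve$-flat ball is $q$-opaque.
\end{lemma}

\begin{proof}
Let $B$ be $\ve$-flat, with radius $r$ and hyperplane $P$. Here $C$ denotes constants depending only on $n$ and $\alpha$. Choose $k\geq0$ with $s_{k+1}\leq100\ve r/\alpha<s_k$, and let $t=\ve r+s_{k+1}$. Then $t\leq\alpha s_k/50$ and $t\leq C\ve r$.

The projection $D$ of $P\cap B$ to $\R^2$ is convex, and by (i) it lies within $t$ of $\Gamma_k$. By (ii), it lies within $t$ of a single component. If this is the boundary of a rectangle, then a line separates $D$ from the open rectangle obtained by moving each side inward by $t$. It follows that $D$ lies within $4t$ of one side.

In all cases, $P\cap B$ lies within $C\ve r$ of $S\times\R^{n-2}$, where $S$ is either a core or a screen of generation $k$. So $S\times\R^{n-2}$ makes an angle at most $C\ve$ with $P$, and it contains a $d$-dimensional disc of radius $(1-C\ve)r$ lying in $B$. Since $s_{k+1}\leq C\ve r$, the set $E$ fills a proportion at least $\beta-\alpha-C\ve$ of this disc. Hence $B$ is $(\beta-\alpha-C\ve)$-opaque.
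\end{proof}

\begin{lemma}
For every $c>0$ there is $x\in\Omega$ with $\cH^d_\infty(v_x(c))=0$.
\end{lemma}

\begin{proof}
Take $k\geq1$ so large that $s_{i+1}<c\alpha s_i/100$ for all $i\geq k$. Let $x$ have distance $2s_{k+1}$ from $\Sigma_k\times\R^{n-2}$. By (i) and (ii), $x\in\Omega$ and $\delta(x)\leq3s_{k+1}$. A $c$-John curve from $x$ has length at most $3s_{k+1}/c$, so its projection to $\R^2$ cannot reach a core of generation at most $k$.

Suppose the projection ends on a core of generation $i>k$. It starts outside the rectangle around that core, so it crosses the boundary of that rectangle. At the crossing, $\delta\leq s_{i+1}$ by (i), while the remaining length is at least $\alpha s_i/2$. This violates the John condition. Hence $v_x(c)\subseteq Z\times\R^{n-2}$, and we conclude by \eqref{e:null}.
\end{proof}

These three lemmas finish the proof of Theorem \ref{t:main}. Corollary \ref{c:dirichlet} follows from Theorem \ref{t:AHMMT}, since an Ahlfors $d$-regular boundary makes the complement lower $d$-content regular.

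\section{The proof of Theorem \ref{t:char} and the corollaries}\label{s:char}

We need a standard weak type estimate for Hausdorff content; compare \cite{OV98}.

\begin{lemma}\label{l:weak}
Let $V$ be bounded and $0<\theta\leq1$. Suppose each $y\in Y\setminus V$ is the center of a ball $B_y$ with $\cH^d_\infty(V\cap B_y)\geq\theta r_{B_y}^d$. Then $\cH^d_\infty(Y)\leq C(n)\theta^{-1}\cH^d_\infty(V)$.
\end{lemma}

\begin{proof}
Cover $V$ by sets $V_i$ of diameter $d_i$. Consider the points of $Y\cap V$, and those $y$ for which $B_y$ meets some $V_i$ with $d_i\geq r_{B_y}$. Each is within $d_i$ of some $V_i$, so together they have content at most $3^d\sum d_i^d$.

For the remaining $y$, every $V_i$ that meets $B_y$ lies in $2B_y$. Choose a disjoint subfamily of these balls $2B_y$ so that the balls $10B_y$ cover the remaining points. For this subfamily, $\theta\sum r_{B_y}^d\leq\sum d_i^d$.
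\end{proof}

\begin{proof}[Proof of Theorem \ref{t:char}]
Let $E=\Omega^c$ and $R=\diam\partial\Omega$.

Suppose $\Omega$ has big visual boundary, with constants $c,\theta$. Then both poles of every $\frac14$-flat ball of radius less than $R$ are good. Let $\xi\in\partial\Omega$ and $r<R$. Each $y\in B(\xi,cr/4)\cap\Omega$ is good, and $v_y(c)\subseteq E\cap B(\xi,r)\cap B(y,2\delta(y)/c)$. Lemma \ref{l:weak}, with $Y=B(\xi,cr/4)$ and $V=E\cap B(\xi,r)$, gives \eqref{e:lcr} with $s=d$.

For the converse, we may assume \eqref{e:lcrE} and $\ve\leq\frac14$. Let $G$ be the set of $(c,\theta)$-good points, and consider the closed set
\[
E'=\bigcup_{z\in E\cup\overline G}\{y:|y-z|\leq\delta(z)/2\}\supseteq E.
\]
We check that $E'$ satisfies the hypotheses of Proposition \ref{p:main}.

Let $y\in E'$, with $z$ as in the definition, and let $r<R$. If $r\leq4\delta(z)$, then $E'\cap B(y,r)$ contains a ball of radius $r/8$. Otherwise $B(y,r)$ contains a ball of radius $r/2$ centered on $E$. So $E'$ satisfies \eqref{e:lcrE} with a smaller constant.

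Let $\ve'=\ve/12$, and let $B$ be $\ve'$-flat for $E'$, with radius $r<R$ and hyperplane $P$. Given $p\in P\cap(1-5\ve')B$, take $y\in E'$ with $|y-p|\leq\ve'r$, and let $z$ correspond to $y$. If $\delta(z)\geq4\ve'r$, then $E'\cap B$ contains a ball of radius $2\ve'r$, contrary to flatness. So $\delta(z)<4\ve'r$, and $\delta(p)\leq7\ve'r$. Thus $\delta\leq\ve r$ on $P\cap B$, and $B$ is $\ve$-flat for $E$. Its poles are not in $E'$, so they are not good. Hence $B$ is $q$-opaque for $E$, and therefore for $E'$.

Now fix $x\in\Omega$ with $\delta(x)<R$. Suppose a $c_1$-John curve in $\Omega$ joins $x$ to a point $y\in E'\setminus E$. There is $z\in G$ with $|y-z|\leq\frac23\delta(z)$. The segment $[y,z]$ is $\frac12$-John, and $\delta(z)$ is comparable to $\delta(y)$. By \eqref{e:concat}, $v_z(c)\subseteq v_x(c')$ with $c'=cc_1/18$. Hence
\begin{equation}\label{e:transfer}
\cH^d_\infty\big(v_x(c')\cap B(y,6\delta(y)/c)\big)\gec\delta(y)^d.
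\end{equation}

If $\dist(x,E')<\delta(x)/2$, we apply this to the segment from $x$ to a nearest point $y$ of $E'$, and we are done. Otherwise, Proposition \ref{p:main} gives $c_1\gec1$ and $Y\subseteq E'$ with $\cH^d_\infty(Y)\gec\delta(x)^d$, whose points are reached from $x$ by curves that are $c_1$-John in $\R^n\setminus E'$. These curves are also $c_1$-John in $\Omega$. So each $y\in Y$ lies in $v_x(c')$ or satisfies \eqref{e:transfer}. Lemma \ref{l:weak} gives $\cH^d_\infty(v_x(c'))\gec\delta(x)^d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:john}]
The visual boundary of the good point in $B(\xi,cr/2)$ lies in $B(\xi,r)$. This gives \eqref{e:lcr} with $s=d$.

Let $\ve=\lambda/100$, and let $B$ be $\ve$-flat, with radius $r<\diam\partial\Omega$ and hyperplane $P$. There is $\xi\in\partial\Omega$ within $2\ve r$ of its center. Take a good point $z\in B(\xi,r/4)$ with $\delta(z)\geq\lambda r/4$. By flatness, $\dist(z,P)\geq\lambda r/5$. On the segment joining $z$ to the pole on the same side of $P$ we have $\delta\geq\lambda r/6$. By \eqref{e:concat}, that pole is good with constants depending only on $n,c,\theta,\lambda$. So Theorem \ref{t:char} applies.
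\end{proof}

\begin{proof}[Proof of Corollary \ref{c:gromov}]
Necessity is part of Theorem \ref{t:char}. For sufficiency, we use that Gromov hyperbolic domains satisfy the Gehring--Hayman and ball separation conditions \cite{BHK01,BB03}. That is, there is $C_0\geq1$ so that if $\gamma$ is a quasihyperbolic geodesic and $\gamma'\subseteq\Omega$ is a curve with the same endpoints, then $\gamma$ is at most $C_0$ times as long as $\gamma'$, and $\gamma'$ meets $B(z,C_0\delta(z))$ for every $z\in\gamma$.

Let $\ve$ be small, and let $B$ be $\ve$-flat with radius $r$, hyperplane $P$ and unit normal $e$. Put $h=\sqrt\ve\,r$ and $Z=(P\cap B)\setminus\pi_P(B\setminus\Omega)$. Take $y\in Z$ at distance more than $4C_0h$ from $\partial B$. The segment between the points $y\pm he$ lies in $\Omega$. So a geodesic between them stays in $B$, and it crosses $P$ at a point $z$ with $\delta(z)\leq\ve r$.

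Any $\tilde y\in Z\cap B(y,h)$ gives a polygonal curve in $\Omega$ with vertices $y+he$, $\tilde y+he$, $\tilde y-he$, $y-he$. It must meet $B(z,C_0\ve r)$, and for $\ve$ small this forces $|\tilde y-z|\leq C_0\ve r$. Thus $\cH^d(Z\cap B(y,h))\lec\ve^{d/2}h^d$.

Covering by such balls, and adding the part of $Z$ near $\partial B$, we get $\cH^d(Z)\lec\sqrt\ve\,r^d$. So $B$ is $\frac34$-opaque for $\ve$ small, and Theorem \ref{t:main} applies.
\end{proof}

\end{document}
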